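\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{A sharp geometric criterion for cloaking due to anomalous localized resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

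\begin{abstract}
This paper determines where a source must be placed for cloaking due to anomalous localized resonance (CALR) to occur in the full limit of vanishing loss, and not only along a sequence (weak CALR). To each compact set $K$ which does not surround the plasmonic shell we attach a number $\kappa(K)$, defined by an extremal problem for subharmonic functions. For concentric disks and a class of their conformal images, $\kappa(K)$ is exactly the smallest blow-up exponent of the dissipated power among the sources carried by $K$, and all these sources undergo CALR if and only if $\kappa(K)>0$. No gap condition on Fourier coefficients is imposed. The lower bound on the power holds for every analytic outer boundary and every core. In particular, sources inside the critical radius whose support is polar or sufficiently small are cloaked, while there are smooth sources concentrated near a circular arc for which only weak CALR occurs. This answers a question of Ammari, Ciraolo, Kang, Lee and Milton.
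\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35R30, 35B34, 31A15, 30B30}

\noindent{\footnotesize{\bf Key words.} anomalous localized resonance, quasi-static cloaking, gap condition, harmonic measure, overconvergence}

\section{Introduction}

A coating whose permittivity is close to $-1$ can hide a source placed outside it. The field becomes large and rapidly oscillating in a bounded region, and the power absorbed by the coating diverges as the loss is removed. A source which supplies a fixed power must then lower its amplitude, and it fades from view. The resonance was discovered in \cite{NMM} and the cloaking effect in \cite{MN}. See \cite{MM} for a review and \cite{BS,Ng17} for the cloaking of passive objects.

The model is the following. Let $\Om\subset\RR^2$ be a Jordan domain with boundary $\Gamma_e$, let $D$ be a Lipschitz domain with boundary $\Gamma_i$ and $\ol D\subset\Om$, and let $\Sigma=\Om\setminus\ol D$ be the shell. For $0\le\de\le1$ put $\ep_\de=-1+i\de$ in $\Sigma$ and $\ep_\de=1$ elsewhere. A \emph{source} is a real distribution $f$ with total charge zero and with compact support disjoint from $\ol\Om$. Its Newtonian potential is $F=G*f$, where $G(x)=\frac1{2\pi}\ln|x|$, and we call $f$ \emph{radiating} if $F$ is not constant in $\Om$. For $\de>0$ let $V_\de$ solve
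\beq
\nabla\cdot\ep_\de\nabla V_\de=f\quad\mbox{in }\RR^2,\qquad V_\de(x)\to0\quad\mbox{as }|x|\to\infty,
\eeq
and let $E_\de=\de\int_\Sigma|\nabla V_\de|^2dx$ be the dissipated power. As in \cite{ACKLM}, CALR means that $E_\de\to\infty$ as $\de\to0$ and that
\beq\label{bdd}
|V_\de(x)|\le C\quad\mbox{for }|x|>a,
\eeq
with $C$ and $a$ independent of $\de$. Weak CALR means that $\limsup_{\de\to0}E_\de=\infty$ and \eqref{bdd} holds. We measure the blow-up by the exponents
$$
\ga_-(f)=\liminf_{\de\to0}\frac{\ln E_\de}{|\ln\de|},\qquad
\ga_+(f)=\limsup_{\de\to0}\frac{\ln E_\de}{|\ln\de|}.
$$

For the annulus $\Sigma=\{r_i<|x|<r_e\}$, Ammari, Ciraolo, Kang, Lee and Milton \cite[Theorem 5.3]{ACKLM} proved that weak CALR occurs if $F$ does not extend harmonically to the disk of radius $r_*=\sqrt{r_e^3/r_i}$. They obtained CALR under an additional gap condition on the Fourier coefficients of $F$. An example, which they credit to Lu and Jorgensen, shows that some condition is needed. The source in that example surrounds the annulus, and in \cite[Section 6]{ACKLM} they ask whether weak CALR implies CALR for sources which do not.

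Later work widened the class of structures. Kohn, Lu, Schweizer and Weinstein \cite{KLSW} allow an arbitrary core, and Nguyen \cite{Ng15} treats complementary media. For general sources both conclude that $\limsup E_\de=\infty$. The result for confocal ellipses in \cite{CKKL} again uses a gap condition. Alexopoulos \cite{Al} recently found intermittent blow-up for a dipole, caused by detuning the real part of the permittivity, which is a different mechanism. To our knowledge the question of \cite{ACKLM} has remained open.

Our purpose is to replace the gap condition by a condition on the position of the source which is both necessary and sufficient. For the annulus let
$$
\ell(x)=\max\Big\{1-\frac{2\ln(|x|/r_e)}{\ln(r_e/r_i)},\,-1\Big\},\qquad |x|>r_e .
$$
This is the blow-up exponent of a dipole at $x$, and it vanishes at $|x|=r_*$. For a connected compact set $K$ which does not surround the shell, let $\kappa(K)$ be the supremum of the numbers $\ga$ such that some subharmonic function $u\le\ell$ equals $\ga$ near $K$. Disconnected sets are treated in Section 3. We show (Theorem \ref{main}) that every radiating source supported in $K$ satisfies
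$$
\kappa(K)\le\ga_-(f)\le\ga_+(f)\le\max_K\ell ,
$$
and that the two outer inequalities are equalities for a generic potential with singularities in $K$. All radiating sources with singularities in $K$ undergo CALR if and only if $\kappa(K)>0$. Theorem \ref{region} gives the corresponding criterion for open regions.

The answer to the question of \cite{ACKLM} is therefore no in general, and yes for sources whose support is polar or is small enough and inside the critical radius. For example, if $r_e=2r_i$, counterexamples exist near a concentric arc of opening $50^\circ$ and of any radius between $r_e$ and $r_*$. Radial symmetry is not needed. The sharp results hold for a class of conformal images of the annulus, and the bound $\ga_-(f)\ge\kappa(K)$ holds for any analytic $\Gamma_e$ and any core (Theorem \ref{lower}).

Several ideas are borrowed. Comparing $V_\de$ with its reflection and then applying a three circles inequality is Nguyen's method \cite{Ng15}. Our conformal annuli are in substance doubly complementary media in his sense, and Section 2 is a two-sided version of his estimates. The duality in Section 5 is akin to the dual variational principle of \cite{KLSW}. In the annulus, boundedness of $E_\de$ along a sequence forces gaps in the Taylor series of $F$ of the kind found in Ostrowski's theory of overconvergence \cite{Os}. Baire's theorem and potential theory are established tools for such series \cite{Ne,MVY,GT}. What we add is the quantity $\kappa$ and the two matching bounds.

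Section 2 turns the estimation of $E_\de$ into an approximation problem for holomorphic functions. In Section 3 we define and compute $\kappa$. Section 4 contains the lower bound for general shells. Section 5 proves that it is sharp for the annulus and its conformal images.

\section{Formulation as an approximation problem}

We identify $\RR^2$ with $\CC$, and write $\hC$ for the Riemann sphere and $\|\cdot\|_E$ for the norm of $L^2(E)$. Constants $C$ never depend on $\de$. Fix $0<r_i<r_e$ and put $R=r_e^2/r_i$. We use two hypotheses, the first of which is in force throughout.
\begin{itemize}
\item[(H1)] There is an injective holomorphic map $\Psi$, defined near $\{r_i\le|\zeta|\le R\}$, which takes $\{|\zeta|=r_e\}$ onto $\Gamma_e$ and $\{r_i<|\zeta|<r_e\}$ into $\Sigma$.
\item[(H2)] In addition, $\Psi$ takes $\{r_i<|\zeta|<r_e\}$ onto $\Sigma$, and is injective and holomorphic near $\{r_i^2/r_e\le|\zeta|\le R\}$.
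\end{itemize}
If $\Gamma_e$ is real analytic, then (H1) holds for any core, with $r_i$ close to $r_e$. Hypothesis (H2) holds for the annulus with $\Psi(\zeta)=\zeta$, and for confocal ellipses with $\Psi(\zeta)=\zeta+1/\zeta$ and $r_i^2>r_e$. Every analytic Jordan curve is the outer boundary of some shell satisfying (H2).

Define a harmonic function $s$ and its level curves $C_t$ by
$$
s(\Psi(\zeta))=1-\frac{2\ln(|\zeta|/r_e)}{\ln(r_e/r_i)},\qquad C_t=\{s=t\}.
$$
Thus $C_1=\Gamma_e$, and $C_0$ is the image of the critical circle. Let $\tOm$ be the domain bounded by $\tG:=C_{-1}$, and set
$$
U=\CC\setminus\ol\Om,\qquad A=\tOm\setminus\ol\Om,\qquad
\ell=s\ \mbox{ in }A,\qquad \ell=-1\ \mbox{ in }U\setminus A .
$$
The reflection $\sigma_e(\Psi(\zeta))=\Psi(r_e^2/\bar\zeta)$ is anticonformal, fixes $\Gamma_e$, and maps $A$ into $\Sigma$.

Let $\Hcal$ be the space of functions with gradient in $L^2(\RR^2)$, modulo constants. Test functions are dense in $\Hcal$. The scattered field $v=V_\de-F$ is determined by either of the equivalent identities
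\beq\label{weak}
\int_{\RR^2}\ep_\de\nabla v\cdot\nabla\psi=(2-i\de)\int_\Sigma\nabla F\cdot\nabla\psi,\qquad
\int_{\RR^2}\nabla v\cdot\nabla\psi=(2-i\de)\int_\Sigma\nabla V_\de\cdot\nabla\psi,
\eeq
valid for all $\psi\in\Hcal$. The problem is uniquely solvable because, as one sees by taking real and imaginary parts,
\beq\label{coer}
\de\|\nabla\psi\|_{\RR^2}^2\le3\Big|\int_{\RR^2}\ep_\de|\nabla\psi|^2\Big| .
\eeq

The function $h=\p_1F-i\p_2F$ is holomorphic off the support of $f$. For square integrable holomorphic functions in $\Om$ we introduce the norm
\beq
\Ncal_\de(h)=\inf_p\Big(\de^{-1/2}\|h-p\|_\Om+\de^{1/2}\|p\|_{\tOm}\Big),
\eeq
where $p$ runs over the holomorphic functions in $\tOm$. This is a $K$-functional in the sense of interpolation theory. It satisfies $\de^{1/2}\|h\|_\Om\le\Ncal_\de(h)\le\de^{-1/2}\|h\|_\Om$.

\begin{lem}\label{lemlow}
Under {\rm(H1)}, $\Ncal_\de(h)^2\le CE_\de$.
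\end{lem}

\begin{proof}
Write $V=V_\de$. The second identity in \eqref{weak} with $\psi=\bar v$ gives $\|\nabla v\|_{\RR^2}\le3\|\nabla V\|_\Sigma$. Hence $\|\nabla F\|_\Sigma\le4\|\nabla V\|_\Sigma$, and the maximum principle for $h$ gives $\|\nabla F\|_\Om\le C\|\nabla V\|_\Sigma$.

Let $\varphi=\p_\nu V|_-$ on $\Gamma_e$, where $\nu$ is the outward normal and $\pm$ denote exterior and interior traces. Let $\Scal\varphi$ be the single layer potential of $\varphi$. Then $\|\nabla\Scal\varphi\|_{\tOm}\le C\|\varphi\|_{H^{-1/2}}\le C\|\nabla V\|_\Sigma$. Define
$$
W=F+i\de\Scal\varphi\quad\mbox{in }\Om,\qquad W=V\circ\sigma_e-v+i\de\Scal\varphi\quad\mbox{in }A .
$$
Both expressions are harmonic, and they agree on $\Gamma_e$. On $\Gamma_e$ we also have
$$
\p_\nu(V\circ\sigma_e)|_+=-\varphi,\qquad \p_\nu v|_+=(-1+i\de)\varphi-\p_\nu F,\qquad
\p_\nu\Scal\varphi|_+=\p_\nu\Scal\varphi|_-+\varphi,
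$$
so the normal derivatives agree too. Thus $W$ is harmonic in $\tOm$. Since the Dirichlet integral is invariant under $\sigma_e$,
$$
\|\nabla W\|_{\tOm}\le C\|\nabla V\|_\Sigma,\qquad \|\nabla(F-W)\|_\Om\le C\de\|\nabla V\|_\Sigma .
$$
It remains to take $p=\p_1W-i\p_2W$.
\end{proof}

For the reverse inequality we solve the lossless problem.

\begin{lem}\label{lossless}
Assume {\rm(H2)}. For every harmonic $W$ in $\tOm$ with $\nabla W\in L^2(\tOm)$ there is $w\in\Hcal$ such that $\|\nabla w\|_{\RR^2}\le C\|\nabla W\|_{\tOm}$ and
\beq\label{weak0}
\int_{\RR^2}\ep_0\nabla w\cdot\nabla\psi=2\int_\Sigma\nabla W\cdot\nabla\psi,\qquad\psi\in\Hcal .
\eeq
\end{lem}

\begin{proof}
The reflection $\sigma_i(\Psi(\zeta))=\Psi(r_i^2/\bar\zeta)$ maps $\Sigma$ onto a collar $A_i\subset D$ of $\Gamma_i$, and $\tau=\sigma_i\circ\sigma_e$ maps $A$ conformally onto $A_i$. Gluing $\hC\setminus\ol\Om$ to $D$ by $\tau$ produces a compact Riemann surface.

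We may assume that $W$ has mean zero in $\tOm$. Let $\chi$ be a smooth function in $A$, equal to $1$ near $\Gamma_e$ and to $0$ near $\tG$. Then $\Delta(\chi W)$ has compact support in $A$. Its integral vanishes, because $W$ has no flux through $\Gamma_e$. By the Lax--Milgram lemma there is a function $g$ on the surface with $\Delta g=\Delta(\chi W)$ and with Dirichlet integral at most $C\|\nabla W\|_{\tOm}^2$. Put
$$
Y=g-\chi W\quad\mbox{in }\hC\setminus\ol\Om,\qquad Z=g+((1-\chi)W)\circ\tau^{-1}\quad\mbox{in }D,
$$
where the last terms are extended by zero. Both functions are harmonic, and $Z\circ\tau=Y+W$ in $A$.

Extend $Z$ to $\tOm$ by $Z\circ\sigma_i$ in $\Sigma$ and by $Z\circ\tau$ in $A$. It is then even across both interfaces, so $\nabla\cdot\ep_0\nabla Z=0$ in $\tOm$. The function $w$ equal to $Z-W$ in $\tOm$ and to $Y$ in $U$ has the required properties.
\end{proof}

\begin{lem}\label{lemup}
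Under {\rm(H2)}, $E_\de\le C\Ncal_\de(h)^2$, and every source satisfies \eqref{bdd}.
\end{lem}

\begin{proof}
Given $p$, let $W$ be the real part of a primitive of $p$, so that $|\nabla W|=|p|$ and $|\nabla(F-W)|=|h-p|$. Let $w$ be given by Lemma \ref{lossless}. By \eqref{weak} and \eqref{weak0},
$$
\int_{\RR^2}\ep_\de\nabla(v-w)\cdot\nabla\psi=\int_\Sigma\big(2\nabla(F-W)-i\de\nabla(F+w)\big)\cdot\nabla\psi .
$$
Since $\|\nabla(F+w)\|_\Sigma\le\|h-p\|_\Om+C\|p\|_{\tOm}$, inequality \eqref{coer} yields
$$
\|\nabla V_\de\|_\Sigma\le C\big(\de^{-1}\|h-p\|_\Om+\|p\|_{\tOm}\big).
$$
This is the first assertion. With $p=0$ it shows that $\de\|\nabla V_\de\|_\Sigma$ is bounded.

Now take $W=G(x-\cdot)$ with $|x|$ large, and the corresponding $w$. The second identity in \eqref{weak} gives $v(x)=-(2-i\de)\int_\Sigma\nabla W\cdot\nabla(F+v)$. Choosing $\psi=v$ in \eqref{weak0} and $\psi=w$ in \eqref{weak}, we find
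$$
2\int_\Sigma\nabla W\cdot\nabla v=\int_\Sigma(2\nabla F-i\de\nabla V_\de)\cdot\nabla w .
$$
Hence $|v(x)|\le C\|\nabla G(x-\cdot)\|_{\tOm}$, and \eqref{bdd} follows.
\end{proof}

\section{Properties of $\kappa$}

We now describe the sets on which sources live, define $\kappa$, and compute it in several cases. The facts from potential theory that we use can be found in \cite{Ra}.

\subsection{Carriers and heights}

A nonempty compact set $K\subset U$ is \emph{admissible} if its complement is connected. A \emph{piece} of $K$ is a nonempty subset which is open and closed in $K$. An admissible $K$ is a \emph{carrier} of $f$ if $h$ extends from $\Om$ to a holomorphic function in $\hC\setminus K$ vanishing at infinity. We say that the support of $f$ \emph{does not surround} the shell if $\ol\Om$ lies in the unbounded component of its complement. In that case the support, with its holes filled, is a carrier.

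For a piece $P$ of a carrier $K$ let
\beq\label{hP}
h_P(x)=\frac1{2\pi i}\oint\frac{h(z)}{x-z}\,dz,\qquad x\in\Om,
\eeq
the integral being over a cycle in $U\setminus K$ which winds once around $P$ and does not wind around $K\setminus P$ or $\ol\Om$. If $f$ is supported in $K$, this is the field of the part of $f$ in $P$. The carrier is \emph{effective} if $h_P\not\equiv0$ for every piece $P$.

A connected carrier of a radiating source is effective. In general, every carrier of a radiating source contains an effective one. Indeed, it contains a minimal carrier by Zorn's lemma, and a piece with $h_P\equiv0$ could be deleted.

A number $\ga$ is a \emph{height} of an admissible set $K$ if there are a subharmonic function $u$ in $U$ and a piece $P$ of $K$ such that
\beq\label{height}
u\le\ell\ \mbox{ in }U,\qquad u\le\ga\ \mbox{ near }K,\qquad u=\ga\ \mbox{ near }P .
\eeq
We define
$$
\kappa(K)=\sup\{\ga:\ \ga\mbox{ is a height of }K\}.
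$$
Since $-1$ is always a height, $-1\le\kappa(K)\le\max_K\ell<1$. If $K$ is connected, then $\kappa(K)\le\min_K\ell$.

With a height $\ga>-1$ we associate the following sets. Choose bounded open sets $N_1\supset P$ and $N_2\supset K\setminus P$, with disjoint closures in $U$, such that $u=\ga$ near $\ol{N_1}$ and $u\le\ga$ on $\ol{N_2}$. Note that $\ol{N_1}\subset\{\ell\ge\ga\}\subset A$. Put $N=N_1\cup N_2$. Since $\hC\setminus K$ is connected, there is a connected open set $Q$ with
\beq\label{Q}
\hC\setminus N\subset Q,\qquad\ol Q\cap K=\emptyset .
\eeq

\subsection{Construction of heights}

\begin{lem}\label{plateau}
Let $u_0\le\ell$ be subharmonic in $A$, let $\ga>-1$, and let $B$ be an open set which meets $K$ and has $\ol B\subset A$. If $u_0<\ga$ on $K\cap A$ and $u_0\ge\ga$ on $\p B$, then $\ga$ is a height of $K$.
\end{lem}

\begin{proof}
Let $u=\max(u_0,\ga)$ in $B$, $u=\max(u_0,-1)$ in $A\setminus B$, and $u=-1$ in $U\setminus A$. This function is subharmonic by the gluing theorem. Since $\ell\ge\ga$ on $\p B$, and hence in $B$, we have $u\le\ell$. The set $K\cap B$ is a piece because $\p B$ misses $K$. The rest of \eqref{height} follows from upper semicontinuity.
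\end{proof}

The next lemma will settle the borderline case $\kappa(K)=0$.

\begin{lem}\label{open}
If $\ga>-1$ is a height of $K$, then $\kappa(K)>\ga$.
\end{lem}

\begin{proof}
Let $u$, $N_1$, $N$ and $Q$ be as above. Consider the subharmonic functions in $A$ which are at most $\ell$ in $A$ and at most $\ga$ in the open set $A\setminus\ol Q\subset N$. By the Brelot--Cartan theorem, the upper semicontinuous regularization $u_0$ of their supremum belongs to the same family. By Poisson modification, $u_0$ is harmonic in $A\cap Q$.

The family contains $u$, and it contains $1-M(1-\ell)$ for large $M$. Hence $u_0\ge u$, and $u_0\to1$ at $\Gamma_e$. Also $u_0\le\ell<\ga$ near $\tG$. As $Q$ is connected, every component of $A\cap Q$ has a boundary point on $\p A$, so $u_0$ is not identically $\ga$ in any component. Since $u_0\ge\ga$ near $\p N_1\subset A\cap Q$, the minimum principle gives $\ga_1:=\min_{\p N_1}u_0>\ga$. By Lemma \ref{plateau} with $B=N_1$, $\ga_1$ is a height.
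\end{proof}

\subsection{Polar sets and small sets}

\begin{lem}\label{small}
Let $K$ be admissible.
\begin{itemize}
\item[{\rm(i)}] If $K$ is polar, that is, of logarithmic capacity zero, then $\kappa(K)=\max_K\ell$.
\item[{\rm(ii)}] Suppose $K\subset\{|z-z_0|\le r\}$ and $\{|z-z_0|\le2r\}\subset A$. With $\Lambda=\sup_A|\nabla\ell|$ and $d=\operatorname{diam}\tOm$,
$$
\kappa(K)\ge\ell(z_0)-4\Lambda r\log_2(d/r).
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $z_0\in K$ and $-1<\ga<\ell(z_0)$. By Evans' theorem there is a probability measure $\mu$ on $K$ whose potential $p_\mu(z)=\int\ln|z-\xi|\,d\mu(\xi)$ is $-\infty$ at every point of $K$. A polar set has zero length, so there is a disk $B$ centered at $z_0$ with $\p B\cap K=\emptyset$ and $\ell>\ga$ on $\ol B$. Lemma \ref{plateau} applies to $u_0=\ell+c\,(p_\mu-\sup_Ap_\mu)$ for small $c>0$.

(ii) Put $c=4\Lambda r/\ln2$ and
$$
u_0=\ell+c\ln\frac{|z-z_0|}d,\qquad\ga=\ell(z_0)-2\Lambda r+c\ln\frac{2r}d .
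$$
Then $u_0\ge\ga$ for $|z-z_0|=2r$, and $u_0\le\ga-\Lambda r$ for $|z-z_0|\le r$. So $\kappa(K)\ge\ga$, by Lemma \ref{plateau} if $\ga>-1$ and trivially otherwise. This $\ga$ exceeds the stated bound.
\end{proof}

\subsection{Connected sets and harmonic measure}

Let $K\subset A$ be admissible, connected, and not a point. Then $A\setminus K$ is a regular domain. Let $\omega_e$ and $\widetilde\omega$ be the harmonic measures of $\Gamma_e$ and $\tG$ in it, extended by zero to $K$.

\begin{lem}\label{hm}
For such $K$,
\beq\label{formula}
\kappa(K)=\liminf_{A\setminus K\ni z\to K}q(z),\qquad q:=\frac{\omega_e-\widetilde\omega}{\omega_e+\widetilde\omega}.
\eeq
\end{lem}

\begin{proof}
The function $H_\ga=\ga+(1-\ga)\omega_e-(1+\ga)\widetilde\omega$ equals $\ell$ on $\p A$ and $\ga$ on $K$. In $A\setminus K$ it is harmonic and equals $\ga+(\omega_e+\widetilde\omega)(q-\ga)$. If $u$ satisfies \eqref{height}, then $u\le H_\ga$ by the maximum principle, so $q\ge\ga$ near $K$.

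Conversely, let $-1<\ga<\liminf q$. Choose an open $B\supset K$ with $\ol B\subset A$ and $H_\ga>\ga$ on $\ol B\setminus K$. Then $H_\ga$ is subharmonic in $A$, and hence $H_\ga\le\ell$. Lemma \ref{plateau} applies to $u_0=H_\ga-\eta$ for small $\eta>0$.
\end{proof}

\begin{lem}\label{arc}
Let $K=\Psi(\{re^{i\theta}:|\theta|\le\theta_0\})$ with $r_e<r<R$ and $0<\theta_0<\pi$. Then
$$
\kappa(K)\le\frac{b-1}{b+1},\qquad b=\frac1\pi\cot\frac{\theta_0}2\,\ln\frac Rr .
$$
\end{lem}

\begin{proof}
By conformal invariance we may take $\Psi(\zeta)=\zeta$ in \eqref{formula}. The maximum principle in $\{r<|z|<R\}$ gives, for real $x\in(r,R)$,
$$
\widetilde\omega(x)\ge\frac{\ln(x/r)}{\ln(R/r)},\qquad
\omega_e(x)\le\frac1{2\pi}\int_{\theta_0<|\theta|<\pi}\frac{x^2-r^2}{|x-re^{i\theta}|^2}\,d\theta .
$$
As $x\downarrow r$, the last expression is asymptotic to $\pi^{-1}\cot(\theta_0/2)\ln(x/r)$. Thus $\limsup_{x\downarrow r}\omega_e/\widetilde\omega\le b$.
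\end{proof}

\section{Blow-up of the power dissipation in a general shell}

In this section only (H1) is assumed, so the core is arbitrary. The idea is that a small value of $E_\de$ provides a holomorphic approximation of $h$ in $\Om$. A height of $K$ supplies a weight which carries the approximation all the way around a piece of $K$, and that piece then cannot radiate.

\begin{thm}\label{lower}
If $K$ is an effective carrier of $f$, then $\ga_-(f)\ge\kappa(K)$. In particular, $E_\de\to\infty$ as $\de\to0$ if $\kappa(K)>0$.
\end{thm}

\begin{proof}
Since $\Ncal_\de(h)\ge\de^{1/2}\|h\|_\Om>0$, Lemma \ref{lemlow} gives $\ga_-(f)\ge-1$. Let $\ga>-1$ be a height, with $u$, $P$, $N_1$, $N$ and $Q$ as in Section 3.1. Suppose that $\ga_-(f)<\ga'<\ga$. By Lemma \ref{lemlow} there are, along a sequence $\de\to0$, holomorphic functions $p=p_\de$ in $\tOm$ with
\beq\label{approx}
\|h-p\|_\Om\le\de^{(1-\ga')/2},\qquad\|p\|_{\tOm}\le\de^{-(1+\ga')/2}.
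\eeq
We shall deduce that $h_P\equiv0$, which is a contradiction.

\smallskip\noindent\emph{Step 1: estimates on two curves.}
Choose $t_0\in(\ga,1)$ with $\ell<t_0$ on $\ol N$, and put $\beta=(\ga-\ga')/4$. Fix $\eta>0$ so small that $4\eta/(1-t_0)\le\beta$ and $-1+\eta<\ga$. Then $\eta<\beta/2$ and $\eta<1-t_0$. Interior estimates and \eqref{approx} give
$$
|h-p|\le C\de^{(1-\ga')/2}\ \mbox{ on }C_{1+\eta},\qquad
|h-p|\le C\de^{-1}\ \mbox{ on }C_{t_0},\qquad
|p|\le C\de^{-(1+\ga')/2}\ \mbox{ on }C_{-1+\eta}.
$$
The function $h-p$ is holomorphic on and inside $C_{t_0}$. Apply Hadamard's three circles theorem to $(h-p)\circ\Psi$, on the curves $C_{1+\eta}$, $C_{1-\eta}$ and $C_{t_0}$. The weight of $C_{t_0}$ is at most $2\eta/(1-t_0)$, so
$$
|h-p|\le C\de^{(1-\ga')/2-\beta}\quad\mbox{on }C_{1-\eta}.
$$

Let $m=\de^{(\ga-u)/2}$. Then $\ln m$ is subharmonic, $m\le\de^{(\ga-\ell)/2}$ in $U$, $m\le1$ on $\ol N$, and $m=1$ on $\ol{N_1}$. Consequently $|h-p|m\le C\de^\beta$ on $C_{1-\eta}$, and $(1+|p|)m\le C\de^\beta$ on $C_{-1+\eta}$. Put $A'=\{-1+\eta<\ell<1-\eta\}$ and $c=\max_{\ol Q}|h|$, which is finite by \eqref{Q}. For $b=C_0\de^\beta$ with a suitable $C_0$, we have
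\beq\label{edge}
|h-p|m<b\ \mbox{ on }\p A'\cap\ol Q,\qquad |p|m<b\ \mbox{ on }C_{-1+\eta}.
\eeq

\smallskip\noindent\emph{Step 2: propagation to $Q$.}
Let $S=\max(|h-p|m,b)$ on $\ol Q\cap A'$, and $S=b$ on the rest of $\ol Q$. By \eqref{edge}, $S$ is upper semicontinuous and $\ln S$ is subharmonic in $Q$. Its maximum $M$ is therefore attained on $\p Q\subset N$. Since $S=b$ in $\Om$ and $Q$ is connected, the two constants theorem gives, for each compact $L\subset Q$, a number $\theta\in(0,1)$ independent of $\de$ such that
\beq\label{two}
\max_LS\le b^\theta M^{1-\theta}.
\eeq

To bound $M$, put $M'=\max_{\p N}S\ge b$. The function $|p|m$ is subharmonic in all of $A$, including near $K$. The boundary of $N\cap A'$ lies in $(\p N\cap A')\cup C_{-1+\eta}$. On the first set $|p|m\le S+c\le M'+c$, and on the second $|p|m<b$. Hence $|p|m\le M'+c$ in $N\cap A'$, and evaluating $S$ on $\p Q$ gives $M\le M'+2c$. With $L=\p N$ in \eqref{two} we obtain
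$$
M\le b^\theta M^{1-\theta}+2c\le\theta b+(1-\theta)M+2c .
$$
So $M$ is bounded independently of $\de$. As $b\to0$, \eqref{two} shows that $S\to0$ locally uniformly in $Q$.

\smallskip\noindent\emph{Step 3: the piece $P$ does not radiate.}
We have $\ol{N_1}\subset A'$ and $m=1$ there. Thus $p_\de\to h$ locally uniformly in $N_1\cap Q$. The set $N_1\setminus Q$ is compact and contains $P$. Choose a cycle in $N_1\cap Q$ which winds once around this set and does not wind around any point outside $N_1$. For $x\in\Om$, Cauchy's theorem and \eqref{hP} give
$$
h_P(x)=\lim_{\de\to0}\frac1{2\pi i}\oint\frac{p_\de(z)}{x-z}\,dz=0 .\qedhere
$$
\end{proof}

By Lemma \ref{small}, a radiating source supported in a small enough disk around any point of $\{\ell>0\}$ makes the power blow up in the full limit, whatever the core. Under (H1) alone we make no claim about \eqref{bdd}.

\section{Anomalous resonance in an annulus and its conformal images}

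From now on we assume (H2). By Lemmas \ref{lemlow} and \ref{lemup}, $E_\de$ is comparable to $\Ncal_\de(h)^2$ and \eqref{bdd} always holds. For $z\in U$ let $k_z(x)=(z-x)^{-1}$, whose real part is the potential of a dipole at $z$.

\begin{lem}\label{dipole}
For every compact $L\subset U$ and every $\eta>0$,
$$
\Ncal_\de(k_z')\le C\de^{-(\ell(z)+\eta)/2},\qquad z\in L .
$$
\end{lem}

\begin{proof}
We may assume that $\eta$ is so small that $C_{-1-\eta}$ is defined and $L$ lies outside $C_{1-\eta}$. Taking $p=0$ gives $\Ncal_\de(k_z')\le C\de^{-1/2}$ for $z\in C_{1-\eta}$. Taking $p=k_z'$ gives $\Ncal_\de(k_z')\le C\de^{1/2}$ for $z$ on or outside $C_{-1-\eta}$. The function $z\mapsto\ln\Ncal_\de(k'_z)$ is subharmonic, being the logarithm of the norm of a holomorphic vector function. Between the two curves it is therefore at most $C+\frac12(s+\eta)|\ln\de|$, and $s\le\ell$ there.
\end{proof}

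Let $K$ be admissible. Denote by $\Xcal(K)$ the Fr\'echet space of holomorphic functions in $\hC\setminus K$ vanishing at infinity. Its topology is given by the norms $|\Phi|_N=\sup_{\hC\setminus N}|\Phi|$, where $N=\{z:\operatorname{dist}(z,K)<r\}$ and $r$ is so small that $\ol N\subset U$.

Every $\Phi\in\Xcal(K)$ comes from a smooth source supported in any prescribed neighborhood $N$ of $K$. Indeed, take $Q$ as in \eqref{Q} and a smooth $\chi$ equal to $1$ near $\ol Q$ and to $0$ near $K$. Then
\beq\label{source}
f=\Delta(\chi\operatorname{Re}\Phi)
\eeq
is a source with $F=\chi\operatorname{Re}\Phi$, and $h=\Phi'$ in $Q$. Its support lies in $N\setminus Q$ and so does not surround the shell.

The following lemma is the converse of Theorem \ref{lower}. If $\Phi_0$ cannot be perturbed into a potential with small dissipation, duality produces a height.

\begin{lem}\label{dense}
Let $\ga>-1$ and $\ga\ge\kappa(K)$. For every $\Phi_0\in\Xcal(K)$ and every $N$ as above,
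$$
\lim_{\de\to0}\ \inf_{\Phi\in\Xcal(K)}\Big(|\Phi-\Phi_0|_N+\de^{\ga/2}\Ncal_\de(\Phi')\Big)=0 .
$$
\end{lem}

\begin{proof}
Let $\Ycal$ be the space of functions holomorphic near $\hC\setminus N$ and vanishing at infinity, with the norm $|\cdot|_N$. Each component of $N$ meets $K$, so $\Xcal(K)$ is dense in $\Ycal$ by Runge's theorem. As $\Phi\mapsto\Ncal_\de(\Phi')$ is continuous on $\Ycal$, the infimum does not change if $\Phi$ runs over $\Ycal$. Denote it by $\pi_\de(\Phi_0)$. Then $\pi_\de$ is a seminorm on $\Ycal$, and
$$
\pi_\de(\Phi)\le|\Phi|_N,\qquad\pi_\de(\Phi)\le\de^{\ga/2}\Ncal_\de(\Phi').
$$
By Cauchy's formula, the functions $k_z$ with $z\in N$ span a dense subspace of $\Ycal$. So it suffices to prove that $\pi_\de(k_z)\to0$ for each $z\in N$.

Suppose instead that $\pi_{\de_j}(k_{z_0})\ge c>0$ for some $z_0\in N$ and some sequence $\de_j\to0$. By the Hahn--Banach theorem there are linear functionals $\lambda_j$ on $\Ycal$ with $|\lambda_j|\le\pi_{\de_j}$ and $\lambda_j(k_{z_0})\ge c$. By the same theorem, $\lambda_j(\Phi)=\mu_j(\Phi')$, where $\mu_j$ is a functional on the square integrable holomorphic functions in $\Om$ and $|\mu_j|\le\de_j^{\ga/2}\Ncal_{\de_j}$. The functions $\psi_j(z)=\mu_j(k_z')$ are holomorphic in $U$ and satisfy
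$$
|\psi_j(z_0)|\ge c,\qquad|\psi_j(z)|\le\frac1{\operatorname{dist}(z,\p N)}\ \mbox{ in }N,\qquad
|\psi_j(z)|\le\de_j^{\ga/2}\Ncal_{\de_j}(k_z')\ \mbox{ in }U .
$$

Consider the subharmonic functions
$$
u_j=\ga+\frac{2\ln|\psi_j|}{|\ln\de_j|}.
$$
By Lemma \ref{dipole} they are locally uniformly bounded above, and $\limsup u_j\le\ell$. The upper semicontinuous regularization $u$ of $\limsup u_j$ is therefore subharmonic \cite[Theorem 3.4.3]{Ra}. It satisfies $u\le\ell$ in $U$, $u\le\ga$ in $N$, and $u(z_0)\ge\ga$. By the maximum principle, $u=\ga$ in the component of $N$ which contains $z_0$. This component meets $K$ in a piece, so $\ga$ is a height. Lemma \ref{open} now gives $\kappa(K)>\ga$, contrary to the hypothesis.
\end{proof}

We can now state the main result of the paper.

\begin{thm}\label{main}
Assume {\rm(H2)}, and let $K$ be admissible.
\begin{itemize}
\item[{\rm(i)}] Every source $f$ with effective carrier $K$ satisfies \eqref{bdd} and
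$$
\kappa(K)\le\ga_-(f)\le\ga_+(f)\le\max_K\ell .
$$
\item[{\rm(ii)}] For all $\Phi$ in a residual subset of $\Xcal(K)$, the smooth source \eqref{source} has $K$ as an effective carrier and satisfies
$$
\ga_-(f)=\kappa(K),\qquad\ga_+(f)=\max_K\ell .
$$
If $\kappa(K)\le0$, it also satisfies $\liminf_{\de\to0}E_\de=0$.
\item[{\rm(iii)}] CALR occurs for every source with effective carrier $K$ if and only if $\kappa(K)>0$. If $\kappa(K)\le0<\max_K\ell$, then the sources in {\rm(ii)} undergo weak CALR but not CALR.
\end{itemize}
\end{thm}

\begin{proof}
(i) Only the last inequality remains to be proved. Let $\max_K\ell<t<1$. Then $h$ has a primitive $\Phi$ on and inside $C_t$, and
$$
h=\frac1{2\pi i}\oint_{C_t}\Phi(z)k_z'\,dz\quad\mbox{in }\Om .
$$
Lemma \ref{dipole} gives $\Ncal_\de(h)\le C\de^{-(t+\eta)/2}$ for every $\eta>0$. Hence $\ga_+(f)\le t$.

(ii) We intersect three countable families of dense open subsets of $\Xcal(K)$.

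First, $K$ has countably many pieces $P$. For each of them $\Phi\mapsto(\Phi')_P$ is a continuous linear map, which does not vanish at $k_z$ for $z\in P$. The complement of its kernel is open and dense.

Second, for rational $\ga>-1$ with $\ga\ge\kappa(K)$ and for $n\ge1$, the set
$$
\{\Phi:\ \de^{\ga/2}\Ncal_\de(\Phi')<1/n\ \mbox{ for some }\de<1/n\}
$$
is open, and it is dense by Lemma \ref{dense}. If $\Phi$ lies in these sets for all $n$, then $\liminf\de^\ga E_\de=0$. This gives $\ga_-(f)\le\kappa(K)$, and the choice $\ga=0$ gives the last assertion of (ii).

Third, let $\ga<\max_K\ell$ be rational, and choose $z\in K$ with $\ell(z)>\ga$. The set
$$
\{\Phi:\ \de^{\ga/2}\Ncal_\de(\Phi')\le n\ \mbox{ for all }\de\in(0,1]\}
$$
is closed, convex and balanced. It contains no nonzero multiple of $k_z$, by Theorem \ref{lower} and Lemma \ref{small} (i) applied to the carrier $\{z\}$. So it has empty interior. If $\Phi$ lies in none of these sets, then $\ga_+(f)\ge\max_K\ell$.

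Baire's theorem and (i) now prove (ii). Part (iii) follows from (i) and (ii).
\end{proof}

The theorem also identifies the open regions in which every source is cloaked.

\begin{thm}\label{region}
Assume {\rm(H2)}, and let $O\subset U$ be a simply connected domain. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] CALR occurs for every radiating source supported in $O$.
\item[{\rm(b)}] There is a subharmonic function $u\le\ell$ in $U$ which vanishes in $O$.
\end{itemize}
If $\ol O\subset A$ and $\p O$ is a Jordan curve of class $C^{1,\alpha}$, they are also equivalent to the following.
\begin{itemize}
\item[{\rm(c)}] The harmonic function $H$ in $A\setminus\ol O$ with $H=1$ on $\Gamma_e$, $H=-1$ on $\tG$ and $H=0$ on $\p O$ satisfies $\p_\nu H\ge0$ on $\p O$, where $\nu$ points out of $O$.
\end{itemize}
If {\rm(b)} fails and $O$ meets $\{\ell>0\}$, then some smooth source supported in $O$ has $\liminf E_\de=0$ and $\limsup E_\de=\infty$.
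\end{thm}

\begin{proof}
Exhaust $O$ by an increasing sequence of closed Jordan domains $K_j$, and note that $\kappa(K_j)$ is nonincreasing. If (b) holds, then $0$ is a height of each $K_j$. Thus $\kappa(K_j)>0$ by Lemma \ref{open}, and (a) follows from Theorem \ref{main}.

Conversely, suppose that $\kappa(K_j)>0$ for all $j$. Take subharmonic $u_j\le\ell$ with $u_j=\ga_j>0$ near $K_j$. The regularization of $\limsup(u_j-\ga_j)$ satisfies (b). So if (b) fails, then $\kappa(K_j)\le0$ for large $j$. Theorem \ref{main} (ii), with the source \eqref{source} supported in $O$, then disproves (a) and gives the last assertion.

For the condition (c), extend $H$ by $0$ in $O$ and by $-1$ outside $\tOm$. It is $C^1$ up to $\p O$ from outside. If (c) holds, then $H$ is subharmonic and $H\le\ell$, which is (b). If (b) holds, then $u=0$ on $\ol O$, because a connected set is not thin at any point of its closure \cite[Theorem 3.8.3]{Ra}. Hence $u\le H$ in $A$. The mean of $H$ over the circle of radius $r$ about $z\in\p O$ is therefore at least $u(z)=0$. This mean equals $r\p_\nu H(z)/\pi+o(r)$, and (c) follows.
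\end{proof}

We end by applying these results to the annulus $\{r_i<|x|<r_e\}$.

Suppose that $f$ has a polar carrier. This covers finite sums of multipoles, sources with countable compact support, and potentials with isolated essential singularities. Let $r_f$ be the smallest modulus of a singular point of $h$. The singular points form an effective carrier, so Lemma \ref{small} (i) and Theorem \ref{main} give
$$
\lim_{\de\to0}\frac{\ln E_\de}{|\ln\de|}=\max\Big\{1-\frac{2\ln(r_f/r_e)}{\ln(r_e/r_i)},\,-1\Big\}.
$$
In particular CALR occurs whenever $r_f<r_*$.

Next let $r_e<|z_0|<r_*$. By Lemma \ref{small} (ii), CALR occurs for every radiating source supported in $\{|z-z_0|\le r\}$, provided that $\{|z-z_0|\le2r\}\subset A$ and
$$
4\,\frac r{r_e}\,\log_2\frac{2R}r<\ln\frac{r_*}{|z_0|}.
$$

Finally, let $K$ be a concentric arc of radius $r\in(r_e,r_*)$ and opening $2\theta_0<2\pi$. By Lemma \ref{arc}, $\kappa(K)\le0<\max_K\ell$ as soon as
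\beq\label{angle}
\tan\frac{\theta_0}2\ge\frac1\pi\ln\frac Rr .
\eeq
Every neighborhood of such an arc contains the support of a smooth source which does not surround the annulus and which undergoes weak CALR but not CALR. If $r_e=2r_i$, then \eqref{angle} holds for all $r$ when $2\theta_0=50^\circ$. As $r\to r_e$ and $\theta_0\to\pi$, the two exponents of these sources approach the extreme values $-1$ and $1$.

These sources really do become visible again. Write $F=\operatorname{Re}\sum_{n\ge0}a_nx^n$ near $\ol\Om$, and put $\rho=r_i/r_e$. By the series solution in \cite[Section 5]{ACKLM}, the $n$th mode of $V_\de-F$ in $\{|x|\ge R\}$ is at most
$$
C|a_n|r_e^n\,\frac{\de\rho^n}{\de^2+\rho^{2n}}\le C|a_n|r_e^n .
$$
So $V_\de-F\to0$ there by dominated convergence. Along a sequence on which $E_\de\to0$, the normalized field $V_\de/\sqrt{E_\de}$ thus tends to infinity at every distant point where $F\ne0$. Along a sequence on which $E_\de\to\infty$, it tends to zero.

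\section{Conclusion}

For sources which do not surround the shell, we have replaced the gap condition by the geometric condition $\kappa(K)>0$. For the annulus and its conformal images this condition is necessary and sufficient for all sources with effective carrier $K$ to undergo CALR, and $\kappa(K)$ is the exact worst blow-up exponent. The critical radius alone decides weak CALR, whereas CALR also depends on the size and shape of the source region. McPhedran and Milton \cite{MM} suggested that a source undergoing only weak CALR may flash on and off as the effective loss decreases. Our examples show that such a source need not enclose the lens.

For a general core we have proved only the lower bound on the power. It would be interesting to find the exact exponent in that case, and to see what replaces $\kappa$ for complementary media in three dimensions, where the complex-analytic arguments used here are not available.

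\end{document}
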